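# A short proof of the Rhee–Glynn theorem on differentiating stationary expectations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rhee and Glynn gave Lyapunov conditions, not requiring geometric ergodicity, under which the stationary expectations of a parametrized Markov chain are differentiable. We give a short proof that uses no results from Markov chain stability theory. A rank-one modification of $I-P_t$ has a nonnegative inverse $G_t$, which gives recurrence, the stationary law and the solution of Poisson's equation. Differentiability follows from $G_t-G_s=G_s(P_t-P_s)G_t$ and dominated convergence.

We also correct the statement. The printed second Lyapunov condition differs from the one used in the original proof. Under the condition used, we prove the whole theorem. Under the printed condition, we prove everything except continuity of the derivative, and we show that this clause is false.

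## 1. The theorem

Our subject is Theorem 4.1 of Rhee and Glynn [RG], their main theorem on stationary expectations. All references to [RG] are to the 2017 arXiv text. I have not compared it with the journal version.

Place the base parameter at $0$ and let $J=(-\epsilon,\epsilon)$. Let $(P_t)_{t\in J}$ be Markov kernels on a measurable space $S$. All sets and functions are measurable. The functions $q,v_0,v_1$ are finite and nonnegative, and $c_0,c_1$ are positive constants. Put
$$F=q\vee1,\qquad V=v_0+1 .$$
We assume the following for all $t\in J$.

* **(A)** $P_t(x,dy)=p_t(x,y)P_0(x,dy)$, where $t\mapsto p_t(x,y)$ is $C^1$ and $|p'_t(x,y)|\le\omega(x,y)$. In [RG], $\omega=\sup_t|p_t'|$.
* **(M)** $P_t^n(x,\cdot)\ge\lambda\varphi$ for $x\in A$. The set $A$, the integer $n\ge1$, the constant $\lambda>0$ and the probability $\varphi$ do not depend on $t$.
* **(D)** $P_tv_0\le v_0-F+c_01_A$.

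Write $P'_t(x,dy)=p'_t(x,y)P_0(x,dy)$, and set
$$\sigma_t(x)=\int(1\vee\omega(x,y))\,V(y)\,P_t(x,dy),\qquad \sigma=\sigma_0 .$$
Let $\kappa:\mathbb R_+\to\mathbb R_+$ satisfy $\kappa(z)\ge z$ and $\kappa(z)/z\to\infty$ as $z\to\infty$. The second Lyapunov condition has two forms:
$$P_tv_1\le v_1-\kappa(\sigma_t)+c_11_A\qquad(t\in J),\tag{P}$$
$$P_tv_1\le v_1-\kappa(\sigma)+c_11_A\qquad(t\in J).\tag{U}$$
Form (P) is the one *printed* in [RG, (4.7)]. Form (U) is the one *used*: the last step of [RG, (4.11)] bounds the integral of $\kappa(\sigma_0)$, not $\kappa(\sigma_t)$, against the stationary law of $P_t$.

**Theorem 1.** Assume (A), (M) and (D). Put $\delta=2^{-n}\lambda$ and $b=c_0/\delta$. The following hold for every $t\in J$ and every $f$ with $|f|\le F$.

1. $P_t$ is positive Harris recurrent.
2. It has a unique stationary law $\pi_t$, and $\pi_tF\le c_0$.
3. Poisson's equation $(I-P_t)g=f-\pi_tf$ has a solution $g=\Gamma_tf$ with $|\Gamma_tf|\le(1+c_0)bV$.
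4. Suppose that, at a single point $s\in J$,
$$P_sv_1\le v_1-\sigma+c_11_A.\tag{1}$$
Then $\alpha(t)=\pi_tf$ is differentiable at $s$, and
$$\alpha'(s)=\int\pi_s(dx)\int p'_s(x,y)\,(\Gamma_sf)(y)\,P_0(x,dy).\tag{2}$$
Condition (1) holds at $s=0$ under (P), and at every $s$ under (U).
5. Under (U), $\alpha$ is continuously differentiable on $J$.

**Proposition 2.** There is a family on a countable space that satisfies (A), (M), (D) and (P), with $A$ finite, and an $f$ with $|f|\le1$, such that $\alpha$ is not Lipschitz on any neighbourhood of $0$. In particular, $\alpha$ is not continuously differentiable at $0$.

Theorem 4.1 of [RG] asserts parts 1 and 2 near $0$, part 3 and formula (2) at $0$, and continuous differentiability at $0$. It also assumes $\sup_Av_0<\infty$, which we do not need. So Theorem 1 gives all of it under (U). Under (P) it gives all of it except the word "continuously", which Proposition 2 refutes.

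### Previous work

For finite chains, formula (2) goes back to Schweitzer [S]. For geometrically ergodic chains on general spaces, see Glynn and L'Ecuyer [GL] and Glynn and Olvera-Cravioto [GO]. At the generality above, the only proof I know is the one in [RG]. The theorem is quoted from there, with hypothesis (P), in the recent paper [WR].

That proof imports three results:

* the drift criterion for positive Harris recurrence [MT];
* a bound on stationary moments [GZ];
* the Glynn–Meyn bound for Poisson's equation [GM, Theorem 2.3], together with an inspection of its proof to obtain uniformity in $t$.

It then starts from $\alpha(t)-\alpha(0)=\pi_t(P_t-P_0)\Gamma_0f$. The integrating measure $\pi_t$ moves with $t$. To pass to the limit, the proof truncates the integrand, solves a second Poisson equation for each truncated difference quotient, controls the tails with $\kappa$, and takes an iterated limit. It repeats this argument for continuity of the derivative.

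### What is new

We arrange that the integrating measure stays fixed. Existence of the derivative then needs no truncation, no second Poisson equation and no $\kappa$, and it uses $v_1$ at only one parameter value. Continuity takes one further estimate. One elementary lemma replaces the three imported results. The weaker hypothesis (1) and Proposition 2 also appear to be new.

The ingredients are classical. The kernel $G$ below is Nummelin's potential kernel [N], built from a geometrically sampled chain as in [GM]. Hervé and Ledoux [HL] use such kernels without splitting when $n=1$. Glynn, Lin and Liu [GLL] obtain better constants for Poisson's equation by a longer regenerative argument. A resolvent identity followed by dominated convergence is how [RG, Theorem 3.1] treats random-horizon expectations. For stationary expectations, [RG] turns to a different method because $I-P_t$ is singular. Our observation is that a rank-one term *independent of $t$* removes the singularity and cancels from the resolvent identity.

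## 2. Inverting $I-P$ after a rank-one change

In this section we fix $t$ and drop it from the notation. Define
$$Lu=u-Pu+\delta\,(\varphi u)\,1_A,\qquad R=\sum_{k\ge0}2^{-k}P^k .$$

Let $\mathcal B$ be the vector space of functions $u$ such that $|u|\le w$ for some finite $w$ satisfying $Pw\le w+c$, with $c$ constant. By (D), it contains $1$, $v_0$ and $F$. For such a $w$ we have $P^kw\le w+kc$.

The set $A$ is nonempty, since otherwise (D) would give $0\le P^kv_0\le v_0-k$ for all $k$. Hence (M) gives $\varphi w<\infty$. It follows that $P$, $L$ and $R$ map $\mathcal B$ into itself, and that $R=(I-P/2)^{-1}$ on $\mathcal B$.

Define kernels
$$N(x,dy)=\tfrac12RP(x,dy)-\delta\,R1_A(x)\,\varphi(dy),\qquad G=\sum_{j\ge0}N^jR .$$
Since $\frac12RP=\sum_{k\ge1}2^{-k}P^k\ge2^{-n}RP^n$, condition (M) gives $N\ge0$. Also $RL=I-N$. So the partial sums $G^{(k)}=\sum_{j<k}N^jR$ satisfy
$$G^{(k)}Lu=u-N^ku\qquad(u\in\mathcal B).\tag{3}$$

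**Lemma 3.**

(a) $N^k1\to0$ pointwise, and $\delta G1_A=1$. If $v,h\ge0$ are finite, $c\ge0$, and $Pv\le v-h+c1_A$, then
$$Gh\le v-\varphi v+c/\delta .$$

(b) If $|f|$ is bounded by a multiple of $F$, then $LGf=f$.

(c) If $u\in\mathcal B$, and $G|Lu|$ and $GP|u|$ are finite everywhere, then $GLu=u$.

*Proof.* (a) Taking $u=1$ in (3) gives $\delta G^{(k)}1_A=1-N^k1$, which therefore lies in $[0,1]$. The drift inequality says $h\le Lv+(c-\delta\varphi v)1_A$. Applying $G^{(k)}$ and using (3),
$$G^{(k)}h\le v+(c/\delta-\varphi v)(1-N^k1)\le v+c/\delta .$$
For the inequality (D), this yields $2\sum_jN^j1=G1\le GF<\infty$. Thus $N^k1\to0$, and the other two claims follow by letting $k\to\infty$.

(b) By (a), $u=Gf$ lies in $\mathcal B$. It satisfies $(I-N)u=Rf$, that is, $RLu=Rf$. Now cancel $R$.

(c) We have $N^{k+1}|u|\le N^kRP|u|$. The right side is the general term of the convergent series $GP|u|$, so it tends to $0$. Let $k\to\infty$ in (3). ∎

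Put $\nu=\varphi G$. Integrating (a) against $\varphi$ gives
$$\nu(A)=1/\delta,\qquad\nu h\le c/\delta\quad\text{for $h,c$ as in (a)}.\tag{4}$$
In particular $1/\delta\le\nu1\le\nu F\le b$. Since $\delta\le1$, we have $b\ge1$, and so (a) gives
$$GF\le bV.\tag{5}$$

### Proof of parts 1–3

Since $G1<\infty$, part (c) of the lemma applies to every bounded $u$. It reads
$$G(u-Pu)=u-\varphi u.\tag{6}$$

*Stationary law.* Integrating (6) against $\varphi$ gives $\nu P=\nu$. So $\pi=\nu/\nu1$ is stationary, and $\pi F\le c_0$ by (4).

If $\mu$ is any stationary law, then $\mu(I-N)=\mu RL=2\delta\mu(A)\varphi$. By bounded convergence $\mu N^k1\to0$, so iterating gives $\mu=2\delta\mu(A)\sum_j\varphi N^j$. Any two stationary laws are thus proportional, and hence equal.

*Harris recurrence.* Let $\pi(B)>0$, and let $H(x)$ be the probability that the chain started at $x$ visits $B$ infinitely often. Then $PH=H$, so $H$ is constant by (6). By Lévy's zero–one law the constant is $0$ or $1$. Stationarity gives $\pi H\ge\pi(B)>0$, so $H\equiv1$.

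*Poisson's equation.* Put $\Gamma f=G(f-\pi f)$. Then $\varphi\Gamma f=\nu(f-\pi f)=0$, so by (b),
$$(I-P)\Gamma f=L\Gamma f=f-\pi f .$$
The bound follows from (5) and $|f-\pi f|\le(1+c_0)F$. ∎

## 3. Differentiation

We restore the index $t$. Fix $f$ with $|f|\le F$ and put $u_t=G_tf$. Then
$$|u_t|\le bV,\qquad\varphi u_t=\nu_tf,\qquad\alpha(t)=\nu_tf/\nu_t1 .$$

### Proof of part 4

By (1), Lemma 3(a) and (4), the function $G_s\sigma$ is finite everywhere and $\nu_s\sigma\le c_1/\delta$. The mean value theorem gives $|p_t-p_s|\le|t-s|\,\omega$. Hence
$$|(P_t-P_s)u_t|\le b|t-s|\,\sigma,\qquad P_sV\le(1+\epsilon)\sigma.\tag{7}$$

Since $L_tu_t=f=L_su_s$ and $L_s-L_t=P_t-P_s$, we have $L_s(u_t-u_s)=(P_t-P_s)u_t$. The two bounds in (7) verify the two hypotheses of Lemma 3(c) for $u_t-u_s$. Therefore
$$u_t-u_s=G_s(P_t-P_s)u_t.\tag{8}$$

We use (8) twice. First, it gives $|u_t-u_s|\le b|t-s|\,G_s\sigma$, so $u_t\to u_s$ pointwise as $t\to s$. Second, integrating it against $\varphi$ gives
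$$\frac{\nu_tf-\nu_sf}{t-s}=\iint\frac{p_t(x,y)-p_s(x,y)}{t-s}\,u_t(y)\;P_0(x,dy)\,\nu_s(dx).\tag{9}$$
The measure here does not depend on $t$. The integrand tends to $p'_s(x,y)u_s(y)$. It is dominated by $b\,\omega(x,y)V(y)$, whose integral is at most $b\,\nu_s\sigma\le bc_1/\delta$. By dominated convergence,
$$\frac{d}{dt}\Big|_{t=s}\nu_tf=\nu_sP'_sG_sf.\tag{10}$$

By linearity, (10) holds for every function bounded by a multiple of $F$. In particular it holds for $1$ and for $\bar f=f-\alpha(s)$. Since $\alpha(t)-\alpha(s)=\nu_t\bar f/\nu_t1$ and $\nu_s\bar f=0$, the quotient rule gives
$$\alpha'(s)=\frac{\nu_sP'_sG_s\bar f}{\nu_s1}=\pi_sP'_s\Gamma_sf .$$
This is (2). ∎

### Proof of part 5

Under (U), the argument above applies at every $s\in J$, and (4) gives $\nu_t\kappa(\sigma)\le c_1/\delta$ for all $t$. Put $D_t=P'_tu_t$. By (10) and the quotient rule, it suffices to show that $t\mapsto\nu_tD_t$ is continuous for each $f$ with $|f|\le F$.

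We have $|D_t|\le b\sigma$. As $t\to s$, the dominated convergence argument used in (9) gives $\nu_s|D_t-D_s|\to0$. Also, (9) holds for all $|f|\le1$, so $\|\nu_t-\nu_s\|\le bc_1|t-s|/\delta$ in total variation norm.

Let $\eta_M=\sup_{z>M}z/\kappa(z)$, which tends to $0$ as $M\to\infty$. Then $\sigma\le M+\eta_M\kappa(\sigma)$, so
$$|\nu_tD_t-\nu_sD_s|\le\nu_s|D_t-D_s|+bM\|\nu_t-\nu_s\|+2b\eta_Mc_1/\delta .$$
Let $t\to s$, and then $M\to\infty$. This completes the proof of Theorem 1. ∎

**Remark 4.** Under (1), formula (2) holds with any solution of Poisson's equation bounded by a multiple of $V$. Two such solutions differ by a constant, by Lemma 3(c) and (7). Moreover $P'_s1=0$, by dominated convergence.

**Remark 5.** If $\omega$ is bounded, as in the queueing example of [RG], then (P) does give continuous differentiability near $0$. For small $|t|$ we have $\sigma_t\ge\sigma/2$. So (U) holds on a smaller interval, with $2v_1$, $2c_1$ and $\tilde\kappa(z)=2\inf_{y\ge z/2}\kappa(y)$.

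## 4. The printed hypothesis does not give continuity

This section proves Proposition 2 and is not needed for Theorem 1. Condition (P) weights $\omega$ by $P_t$. It therefore barely constrains a transition probability that changes quickly while it is small, and the example exploits this.

**The chain.** Take $J=(-1,1)$, $A=\{+,-\}$ and $S=A\cup\{3,4,\dots\}$. Let $\psi(z)=\max(1-z^2,0)^2$. This function is $C^1$, vanishes for $|z|\ge1$, and satisfies $0\le\psi\le\psi(0)=1$ and $|\psi'|\le2$. For $k\ge3$ put
$$m_k=\gamma k8^{-k},\qquad e_k(t)=2^{-k}+\tfrac14\bigl(1-\psi(kt-1)\bigr),\qquad d_k(t)=2^{-k}\psi\bigl(8^k(t-1/k)\bigr),$$
where $\gamma$ is chosen so that $\sum m_k=1$. Since $0\le d_k\le2^{-k}\le e_k\le3/8$, the following define a Markov kernel:
$$P_t(\pm,k)=m_k,\qquad P_t(k,k)=1-2e_k(t),\qquad P_t(k,\pm)=e_k(t)\pm d_k(t).$$

**Conditions (M) and (A).** Condition (M) holds with $n=1$, $\lambda=1$ and $\varphi=(m_k)$.

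At $t=0$, each of the three transitions out of $k$ has probability at least $1/4$. So (A) holds with $p_t=P_t/P_0$, taking $p_t=1$ on impossible transitions. We have $|e_k'|\le k/2$ and $|d_k'|\le2\cdot4^k$. Hence $\omega=\sup_t|p'_t|$ satisfies
$$\omega(\pm,k)=0,\qquad\omega(k,k)\le4k,\qquad\omega(k,\pm)\le9\cdot4^k .$$

**Condition (D).** Take $q=1$, $v_0(\pm)=0$ and $v_0(k)=2^k$. Then $v_0(k)-P_tv_0(k)=2e_k(t)2^k\ge2$. On $A$, the quantity $P_tv_0=\sum2^km_k$ is finite and independent of $t$. So (D) holds for a suitable $c_0$.

**Condition (P).** Take $\kappa(z)=z\vee z^{5/4}$. The bounds on $\omega$ give
$$1\le\sigma_t(k)\le8k2^k+18\cdot4^ke_k(t).$$
Now use $2^{-k}\le e_k(t)\le1$ and $2^{5/2}<6$. There are constants $C,C'$, independent of $k$ and $t$, such that
$$\kappa(\sigma_t(k))\le C\,e_k(t)\bigl(k^{5/4}2^{9k/4}+2^{5k/2}\bigr)\le C'\,6^ke_k(t).$$
Put $v_1(\pm)=0$ and $v_1(k)=C'6^k$. Then
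$$v_1(k)-P_tv_1(k)=2C'6^ke_k(t)\ge\kappa(\sigma_t(k)).$$
On $A$, both $P_tv_1=C'\sum6^km_k$ and $\sigma_t=\sum(2^k+1)m_k$ are finite and independent of $t$. So (P) holds for a suitable $c_1$.

**Failure of the Lipschitz property.** Let $f(\pm)=\pm1$ and $f(k)=0$. The balance equations give $2e_k(t)\pi_t(k)=m_k\pi_t(A)$ and $\alpha(t)=\sum_k2d_k(t)\pi_t(k)$. Hence
$$\alpha(t)=\pi_t(A)\sum_km_k\frac{d_k(t)}{e_k(t)},\qquad\pi_t(A)\ge\beta:=\Bigl(1+\sum_k2^km_k\Bigr)^{-1}>0 .$$
The supports $[1/k-8^{-k},\,1/k+8^{-k}]$ of the functions $d_k$ are disjoint, and $d_k(1/k)=e_k(1/k)$. Therefore $\alpha(1/k)\ge\beta m_k$ and $\alpha(1/k+8^{-k})=0$. It follows that
$$\frac{|\alpha(1/k+8^{-k})-\alpha(1/k)|}{8^{-k}}\ge\beta\gamma k\longrightarrow\infty .$$
So $\alpha$ is not Lipschitz on any neighbourhood of $0$. If $\alpha'$ existed near $0$ and were continuous at $0$, it would be bounded near $0$, contradicting the mean value theorem. ∎

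## References

[GL] P. W. Glynn and P. L'Ecuyer, Likelihood ratio gradient estimation for stochastic recursions, *Adv. Appl. Probab.* 27 (1995), 1019–1053.

[GLL] P. W. Glynn, N. Lin and Y. Liu, Computable bounds on the solution to Poisson's equation for general Harris chains, arXiv:2504.01703 (2025).

[GM] P. W. Glynn and S. P. Meyn, A Liapounov bound for solutions of the Poisson equation, *Ann. Probab.* 24 (1996), 916–931.

[GO] P. W. Glynn and M. Olvera-Cravioto, Likelihood ratio gradient estimation for steady-state parameters, *Stochastic Systems* (2019); arXiv:1707.02659.

[GZ] P. W. Glynn and A. Zeevi, Bounding stationary expectations of Markov processes, in *Markov Processes and Related Topics: A Festschrift for Thomas G. Kurtz*, IMS, 2008, 195–214.

[HL] L. Hervé and J. Ledoux, Rate of convergence of Nummelin-type representation of the invariant distribution of a Markov chain via the residual kernel, *Electron. Commun. Probab.* 28 (2023), no. 58.

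[MT] S. P. Meyn and R. L. Tweedie, *Markov Chains and Stochastic Stability*, 2nd ed., Cambridge University Press, 2009.

[N] E. Nummelin, *General Irreducible Markov Chains and Non-Negative Operators*, Cambridge University Press, 1984.

[RG] C.-H. Rhee and P. W. Glynn, Lyapunov conditions for differentiability of Markov chain expectations: the absolutely continuous case, arXiv:1707.03870 (2017). Journal version: *Math. Oper. Res.* (2023), 2019–2042.

[S] P. J. Schweitzer, Perturbation theory and finite Markov chains, *J. Appl. Probab.* 5 (1968), 401–413.

[WR] J. Wang and C.-H. Rhee, Unbiased derivative estimation for stationary mean of parameterized Markov chains, arXiv:2606.11487 (2026).
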